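\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W[1]}}}
\newcommand{\XP}{\ensuremath{\mathsf{XP}}}
\newcommand{\DSR}{$d$-\textsc{DSR-Poset}}
\newcommand{\DSM}{$d$-\textsc{DSM-Poset}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{.92\textwidth}{#1\\ \emph{Input:} #2\\ \emph{Task:} #3}}\end{center}}

\title{Multidimensional Stable Matching with Master Posets:\\ Two Complexity Dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether agents can be stably matched in groups of size $d\ge3$ is \NP-complete. Bredereck, Heeger, Knop, and Niedermeier asked when the problem becomes tractable if all preferences respect a common partial order of the agents, the \emph{master poset}. We answer this for every fixed $d\ge3$ and every hereditary class of posets. \textsc{Multidimensional Stable Roommates} is polynomial-time solvable if the incomparability graphs of the class exclude some biclique, and \NP-complete otherwise. The two minimal hard classes are the antichains and the unions of two chains. For \textsc{Multidimensional Stable Marriage} the border lies elsewhere. It is polynomial-time solvable if the incomparability graphs have bounded degree or bounded vertex cover number, and \NP-complete otherwise. For triples, the exponent of our roommates algorithm is optimal up to logarithmic factors under the Exponential Time Hypothesis. We also show that the roommates problem is \NP-complete when every agent follows one strict master list or its reverse, and we settle the remaining questions posed by Bredereck et al.
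\end{abstract}

\section{Introduction}

Stable matchings of pairs can be computed efficiently, whether the agents come from two sides~\cite{GS62} or from a single pool~\cite{Irv85}. Knuth~\cite{Knu76} asked what happens for larger groups. In \textsc{Multidimensional Stable Marriage} a group has one agent from each of $d$ sides, and in \textsc{Multidimensional Stable Roommates} any $d$ agents may form a group. A matching is stable if no possible group is preferred by all of its members to what they have. For $d=3$, deciding existence is \NP-complete in both models~\cite{NH91,Sub94}.

In practice, preferences are often shaped by public information such as examination results. Bredereck, Heeger, Knop, and Niedermeier~\cite{BHKN} modelled this by a \emph{master poset} on the agents. Everybody agrees that exchanging a partner for one who is higher in the poset is an improvement, and all other comparisons are left to the individual. If the poset is a chain, then there is a unique stable matching. If it is an antichain, then nothing is restricted. Their work examines several parameters between these extremes and calls for more tractable cases. The question behind it is how much agreement is needed to make stable group formation easy.

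We answer this question for all \emph{hereditary} classes of posets, that is, classes closed under isomorphism and under removing agents. The answer depends on the shape of the disagreement, and it differs between the two models.

\begin{example}\label{ex:intro}
Suppose that students come from two schools. Each school ranks its own students strictly, but students from different schools cannot be compared. Although this poset has width two, we show that both problems are \NP-complete.

Suppose instead that one school ranks $2m$ students in $m$ tied pairs, and a single newcomer cannot be compared with anybody. The newcomer is incomparable to $2m$ agents, and $m+1$ agents must be deleted to obtain a chain. On such posets and their subposets, the roommates problem is polynomial-time solvable, while the marriage problem is \NP-complete.
\end{example}

\subsection{Related work}

The closest work is that of Bredereck et al.~\cite{BHKN}. Let $\kappa$ be the largest number of agents incomparable to one agent. They proved that the roommates problem is fixed-parameter tractable for $\kappa$, even when $d$ is part of the input, and they sketched an algorithm for the marriage problem parameterized by $\kappa+d$. For $d=3$ they proved \Wone-hardness for the width of the poset, and for the number $\lambda$ of agents whose deletion leaves preferences derived from a chain. They left open whether the last two parameters admit \XP-algorithms, whether few strict master lists help, and whether the marriage problem is fixed-parameter tractable for $\kappa$ alone. We are not aware of later work resolving these questions.

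For pairs, master lists were studied by Irving, Manlove, and Scott~\cite{IMS08}, and distances to a master list by Schlotter~\cite{Sch22}. For triples with cyclic preferences they appear in~\cite{CP22,EO18}. Many other restrictions leave the three-dimensional problems \NP-complete, including consistent~\cite{Hua07}, cyclic~\cite{LP19}, additively separable~\cite{MM21}, and Euclidean preferences~\cite{CR22}.

We use several known ideas. Exchange arguments that collect the best members of several groups, a sweep along the poset, cut-off gadgets, and selection by two agents with opposite preferences all occur in~\cite{BHKN}. Viewing stable matchings as kernels of digraphs goes back to Maffray~\cite{Maf92}, and the hardness of finding kernels to Chv\'atal~\cite{Chv73} and, for planar digraphs, Fraenkel~\cite{Fra81}. Planar crossovers for circuits are due to Goldschlager~\cite{Gol77} and McColl~\cite{McC81}. Writing a planar graph level by level onto a line is the idea behind the queue layouts of Heath and Rosenberg~\cite{HR92}.

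\subsection{Our contributions}

Table~\ref{tab} summarizes our results. The \emph{biclique number} $\beta$ of a poset is the largest $t$ for which there are two sets of $t$ agents such that every agent of the first is incomparable to every agent of the second. Let $\delta$ be the least number of agents whose removal leaves a chain. Our main theorems state the following for every fixed $d\ge3$ and every hereditary class of posets.
\begin{itemize}
\item The roommates problem is polynomial-time solvable if $\beta$ is bounded on the class, and \NP-complete otherwise (Theorem~\ref{thm:SR}).
\item The marriage problem is polynomial-time solvable if $\kappa$ is bounded or $\delta$ is bounded on the class, and \NP-complete otherwise (Theorem~\ref{thm:SM}).
\end{itemize}

The algorithm of~\cite{BHKN} relies on the members of a group being close to each other in the poset. This fails already for $\beta=1$, since the newcomer of Example~\ref{ex:intro} may join or block anywhere. We prove instead that, at every point of a suitable sweep through a stable matching, only boundedly many past agents can still take part in a future group or objection. These agents may be arbitrarily far apart.

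\begin{table}[t]
\caption{Overview of the results. Except in the last row, $d\ge3$ is fixed.}\label{tab}
\begin{center}
\begin{tabular}{l|l}
Setting & Complexity\\ \hline\hline
Roommates: &\\
\quad biclique number $\beta$ & $n^{O(\beta^{d-1})}$; $n^{O(\beta\log\beta)}$ for $d=3$ (Theorem~\ref{thm:alg})\\
 & \Wone-hard; no $f(\beta)n^{o(\beta/\log\beta)}$ under ETH (Theorem~\ref{thm:eth})\\
\quad two chains & \NP-complete (Theorem~\ref{thm:chains})\\
\quad two strict master lists & \NP-complete (Theorem~\ref{thm:lists})\\ \hline
Marriage: &\\
\quad bounded $\kappa$ or bounded $\delta$ & polynomial (Proposition~\ref{prop:easy}; for $\kappa$ see~\cite{BHKN})\\
\quad ties and one unranked agent & \NP-complete (Theorem~\ref{thm:ties})\\
\quad parameter $\kappa$, unbounded $d$ & \Wone-hard (Proposition~\ref{prop:kappa})
\end{tabular}
\end{center}
\end{table}

\subsection{Structure of the paper}

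Section~\ref{sec:pre} fixes notation and collects the tools shared by our reductions. Section~\ref{sec:SR} proves the dichotomy for roommates and the lower bound on the exponent. Section~\ref{sec:lists} treats two master lists, and Section~\ref{sec:SM} treats marriage. Section~\ref{sec:con} lists open questions.

\section{Preliminaries}\label{sec:pre}

Let $A$ be a set of $n$ agents. A \emph{coalition} is a set of $d$ agents. Every agent strictly orders the coalitions containing it and prefers each of them to being unmatched. These lists are given explicitly. A \emph{matching} $M$ is a set of disjoint coalitions. We write $M(a)$ for the coalition containing $a$, with $M(a)=\emptyset$ if there is none. Agent $a$ \emph{accepts} a coalition $T\ni a$ if $T=M(a)$ or $a$ prefers $T$ to $M(a)$. A coalition $T\notin M$ \emph{blocks} $M$ if all its members accept it, and $M$ is \emph{stable} if no coalition blocks it.

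In a poset $(A,\succeq)$ we read $a\succ b$ as ``$a$ is better than $b$''. A set $T$ \emph{dominates} a set $T'$ if there is a bijection $\sigma\colon T\to T'$ with $a\succeq\sigma(a)$ for all $a\in T$. This is a partial order. For $a\in T\cap T'$, the set $T$ dominates $T'$ if and only if $T\setminus\{a\}$ dominates $T'\setminus\{a\}$, because $\sigma^{-1}(a)\succeq a\succeq\sigma(a)$. The preferences of $a$ are \emph{derived} from the poset if $a$ prefers $T$ to $T'$ whenever both contain $a$ and $T$ strictly dominates $T'$. Derived preferences remain derived when comparabilities are removed from the poset.

\problem{\DSR}{A set of agents, a master poset on it, and preferences derived from the poset.}{Decide whether a stable matching exists.}

In \DSM, the agents are split into $d$ sides of equal size, each side has its own master poset, and only sets with one agent from every side are coalitions. Both problems are in \NP. When we restrict them to a class of posets, membership in the class is a promise.

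The \emph{width} $w$ of a poset is the size of a largest antichain. Clearly $w\le2\beta+1$. A poset of width $w$ can be partitioned into $w$ chains~\cite{Dil50}. A \emph{double chain} consists of two possibly empty chains with no comparabilities between them. In asymptotic bounds we assume $\beta\ge2$. For \XP, \Wone, and the Exponential Time Hypothesis (ETH), see~\cite{Cyg15}.

\paragraph{Schemes.}
We specify preferences as follows. Fix a linear extension of the poset. A set $T$ comes \emph{lexicographically} before $T'$ if the first agent of their symmetric difference is in $T$. This order extends domination. A \emph{scheme} for agent $a$ is a sequence $\mathcal F_1,\dots,\mathcal F_k$ of families of coalitions containing $a$; a single coalition stands for a one-element family. The \emph{grade} of a coalition $T\ni a$ is the least $j$ such that $T$ dominates a member of $\mathcal F_j$, and it is infinite if there is no such $j$. Agent $a$ prefers smaller grades and breaks ties lexicographically. Such preferences are derived from the poset, and for fixed $d$ they can be written down in polynomial time.

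\paragraph{Kernels.}
Our digraphs have no loops and at most one arc between any two vertices. A \emph{kernel} is a vertex set $K$ such that $v\in K$ if and only if no in-neighbor of $v$ is in $K$. Coalitions $G_v$, one for each vertex, \emph{represent} a digraph if two conditions hold. Coalitions of nonadjacent vertices are disjoint, and for every arc $(u,v)$ the coalitions $G_u$ and $G_v$ share exactly one agent, who prefers $G_u$.

\begin{observation}\label{obs:kernel}
Let $(G_v)$ represent a digraph. Let $M$ be a matching such that, for all $v$ and $a\in G_v$, either $M(a)$ is some $G_u$ or $a$ prefers $G_v$ to $M(a)$. Then no $G_v$ blocks $M$ if and only if $K=\{v:G_v\in M\}$ is a kernel.
\end{observation}

\begin{proof}
The set $K$ is independent. For $v\notin K$, some member rejects $G_v$ exactly when $v$ has an in-neighbor in $K$.
\end{proof}

A \emph{cut-off gadget} for agent $a$ consists of coalitions representing a triangle $H_1\to H_2\to H_3\to H_1$. Agent $a$ lies in $H_1$ only, and $H_1$ is appended to its scheme. All other members are new, and their schemes begin with their gadget coalitions. All members, including $a$, are incomparable to every other agent. A directed triangle has no kernel, so in every stable matching $a$ has a coalition of smaller grade than $H_1$. Conversely, if $a$ has such a coalition and $H_2\in M$, then no $H_j$ blocks.

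\paragraph{Layered circuits.}
We use the gates \textsc{in} (no input, one freely chosen output), \textsc{id}, \textsc{not}, \textsc{copy} (one input, two outputs), \textsc{and}, and \textsc{test} (one input, no output). A \emph{layered circuit} is a sequence of layers, each a left-to-right sequence of gates, in which the $j$-th output of a layer is the $j$-th input of the next. The \textsc{in} gates form the first layer, and a single \textsc{test} gate forms the last. The circuit is \emph{satisfiable} if the \textsc{test} gate can receive the value~$1$.

\begin{lemma}[cf.~\cite{Gol77,McC81}]\label{lem:circuit}
Satisfiability of layered circuits is \NP-hard.
\end{lemma}

\begin{proof}
We can apply a gate to neighboring wires while the other wires pass through \textsc{id} gates. From $(x,y)$ we get $(x,z,z,y)$ with $z=x\wedge y$, and then $(x\wedge\neg z)\vee(\neg z\wedge y)=x\oplus y$. Hence we also get $(x,z,z,y)$ with $z=x\oplus y$, and then $(x\oplus z,z\oplus y)=(y,x)$. So neighboring wires can be swapped in constantly many layers. Given a Boolean formula, we make one copy of each variable per occurrence, sort the copies, and evaluate the formula.
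\end{proof}

\section{Stable roommates with a master poset}\label{sec:SR}

We first give the algorithm for bounded $\beta$ and then prove hardness for double chains. Together they yield the dichotomy. Finally, we show that the exponent of the algorithm has to grow with~$\beta$.

\subsection{Bounded biclique number}

Let $U(a)=\{z:z\succeq a\}$. Number the agents $a_1,\dots,a_n$ by nondecreasing $|U(a)|$, and put $A_i=\{a_1,\dots,a_i\}$. Let $E_i$ be the set of agents in $A_i$ that fail to be better than some agent outside $A_i$. We first show that there are few such exceptions.

\begin{lemma}\label{lem:order}
For every $i$ we have $|E_i|\le\beta w$ and $|E_i|=O(\beta\log\beta)$.
\end{lemma}

\begin{proof}
Let $x,x'\in E_i$ and $I=\{z:x\succeq z\succeq x'\}$. We claim that $|I|\le\beta$. Choose $y\notin A_i$ with $x\not\succeq y$. Then $I\subseteq U(x')\setminus U(y)$. Since $|U(y)|\ge|U(x')|$, the set $J=U(y)\setminus U(x')$ has at least $|I|$ elements. For $z\in I$ and $z'\in J$, the relation $z'\succeq z$ would give $z'\succeq x'$, and $z\succeq z'$ would give $x\succeq y$. Thus $z$ and $z'$ are incomparable, which proves the claim. In particular, chains in $E_i$ have at most $\beta$ elements, so $|E_i|\le\beta w$.

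The second bound is needed only for the sharper running time when $d=3$. Let $m=|E_i|\ge6\beta+2$. By the claim, $E_i$ contains at most $\beta\binom m2\le\frac12\binom m3$ chains of size three. Every other triple contains an incomparable pair, so at least one sixth of the pairs in $E_i$ are incomparable. Fox, Pach, and T\'oth~\cite{FPT10} proved that, for fixed $\varepsilon>0$, an $m$-element poset with at least $\varepsilon m^2$ incomparable pairs has biclique number $\Omega(m/\log m)$. Hence $m=O(\beta\log\beta)$.
\end{proof}

Given a matching, call a coalition $T$ \emph{$i$-open} if $T\not\subseteq A_i$ and every member of $T\cap A_i$ accepts $T$. An agent of $A_i$ is \emph{$i$-pending} if it belongs to an $i$-open coalition. The next lemma is the reason for tractability.

\begin{lemma}\label{lem:pending}
A stable matching has at most $|E_i|+(d-1)\binom{w+d-1}{d-1}$ agents that are $i$-pending. For $d=3$ it has at most $|E_i|+2w+2$.
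\end{lemma}

\begin{proof}
Partition the poset into chains $C_1,\dots,C_w$. The \emph{type} of an $i$-open coalition $T$ is the vector $(|T\cap A_i\cap C_j|)_{j\le w}$. Its entries sum to at most $d-1$, so there are at most $\binom{w+d-1}{d-1}$ types. Fix a type $t$, and let $V$ be the union of the sets $T\cap A_i$ over all $i$-open $T$ of type $t$. It suffices to show that $|V\setminus E_i|<d$.

Suppose not. Let $B_0$ consist of the $t_j$ best agents of $V\cap C_j$ for each $j$. Extend $B_0$ to a coalition $B$ using agents of $V\setminus E_i$. Let $T$ be any $i$-open coalition of type $t$. Then $B_0$ dominates $T\cap A_i$, and every agent of $B\setminus B_0$ is better than every agent of the nonempty set $T\setminus A_i$. So $B$ strictly dominates $T$. Every member of $B$ belongs to some such $T$ and accepts it. Hence $B$ blocks, a contradiction.

Now let $d=3$. A pending agent $u\notin E_i$ lies in an open coalition $T$ with $T\cap A_i=\{u\}$ or $T\cap A_i=\{u,v\}$. Three agents of the first kind would block together. Among the pairs $(u,v)$ of the second kind with $v\in C_j$, choose one with the best $v$. If $(u',v')$ is another such pair and $u'\notin\{u,v\}$, then $\{u,v,u'\}$ strictly dominates both open coalitions and blocks. So each chain accounts for at most two agents of the second kind.
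\end{proof}

We now sweep through the agents and remember only the pending ones.

\begin{theorem}\label{thm:alg}
For fixed $d\ge3$, \DSR\ can be solved in $n^{O(\beta^{d-1})}$ time, and for $d=3$ in $n^{O(\beta\log\beta)}$ time. Within the same bounds one can count the stable matchings and find one if it exists.
\end{theorem}

\begin{proof}
Let $\rho$ be the maximum over $i$ of the bound in Lemma~\ref{lem:pending}. It is computable in polynomial time. An \emph{$i$-assignment} $\mu$ maps each $a\in A_i$ to $\emptyset$ or to a coalition containing $a$. It is \emph{valid} if
\begin{enumerate}
\item[(a)] for $a,b\in A_i$ with $b\in\mu(a)$ we have $\mu(b)=\mu(a)$, and
\item[(b)] there is no coalition $T\subseteq A_i$ that every $a\in T$ prefers to $\mu(a)$.
\end{enumerate}
Restrictions of valid assignments are valid, and the valid $n$-assignments are the stable matchings. Define $i$-open coalitions and $i$-pending agents for $\mu$ as for matchings. The \emph{trace} of $\mu$ is its restriction to the set $S$ of $i$-pending agents.

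Let $\mu$ be a valid $i$-assignment, let $b=a_{i+1}$, and extend $\mu$ by $\mu(b)=Z$. We claim that the trace of $\mu$ and $Z$ determine whether the extension is valid and what its trace is. If $b\in\mu(a)$ for some $a\in A_i$, then $\mu(a)$ is $i$-open by (a), so $a\in S$. Thus the extension satisfies (a) if and only if $Z\cap A_i\subseteq S$ and $\mu(a)=Z$ for every $a\in S$ with $a\in Z$ or $b\in\mu(a)$. A coalition violating (b) in the extension contains $b$ and is therefore $i$-open. Every $(i+1)$-open coalition is $i$-open too. So to test (b) and to compute the new trace, we only need the coalitions $T$ with $T\cap A_i\subseteq S$. This proves the claim and gives an $n^{O(d)}$-time update.

Build a layered graph, starting from the empty trace in layer $0$. From every trace in layer $i$, add one arc for each $Z$ that gives a valid extension with at most $\rho$ pending agents. The arc leads to the new trace in layer $i+1$. By the claim, every path through all layers spells out a stable matching. By Lemma~\ref{lem:pending}, every stable matching is spelled out by exactly one such path. The graph has size $n^{O(d\rho)}$, and Lemma~\ref{lem:order} with $w\le2\beta+1$ gives the running times.
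\end{proof}

A shortest path in the same graph gives a stable matching minimizing any sum of individual costs, for example the sum of ranks.

\subsection{Two chains}\label{sec:chains}

A double chain consisting of $X$ and $Y$ imposes no comparison between a coalition with one agent from $X$ and a coalition with $d-1$ agents from $X$. We let these two shapes alternate along the levels of a planar digraph. The difficulty is that an agent who likes a coalition must also like everything that dominates it. Planarity will ensure that no unintended coalition is liked by all of its members.

\paragraph{The digraph.}
Replace each layer of a layered circuit by two levels of vertices. A gate uses some of the vertices $p,p',r$ on the first level and $q,q',q''$ on the second, in this left-to-right order. Below, $x$ and $y$ are the output vertices that feed the gate.
\begin{center}
\begin{tabular}{l|l|l}
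Gate & Arcs & Output vertex\\ \hline
\textsc{in} & $p\to q\to q'\to q''\to p$ & $q$\\
\textsc{id}, \textsc{copy} & $x\to p\to q$ & $q$ (for all outputs)\\
\textsc{not} & $x\to p\to p'\to q$ & $q$\\
\textsc{and} & $x\to p\to p'\to q\to q'$, \ $y\to r\to q'$ & $q'$\\
\textsc{test} & $x\to p\to q\to q'\to p$ & none
\end{tabular}
\end{center}

\begin{lemma}\label{lem:digraph}
The resulting digraph $D$ has a kernel if and only if the circuit is satisfiable. Every arc either is \emph{horizontal}, leading from a vertex to its right neighbor, or joins consecutive levels. No two arcs cross. Every vertex has at most one arc to or from the previous level and at most two other arcs.
\end{lemma}

\begin{proof}
Read membership in a kernel as the value $1$. Then a vertex has value $1$ exactly when all its in-neighbors have value $0$. The $4$-cycle of an \textsc{in} gate allows both values at $q$, and the next three rows compute the stated functions. The triangle of the \textsc{test} gate has consistent values exactly when $x$ has value $1$. The other statements can be read off the table.
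\end{proof}

\paragraph{The reduction.}
Number the levels from $1$. Every arc of $D$ becomes an agent. For each vertex $v$ we form a coalition $G_v$ from an \emph{anchor} and a \emph{body} of $d-1$ agents. The anchor is the arc joining $v$ to the previous level, or a new agent if there is no such arc. The body consists of the other arcs at $v$ and as many new agents as needed.

For $\ell\ge0$, \emph{tier} $\ell$ consists of the bodies of level $\ell$ and the anchors of level $\ell+1$. We order it as follows. List the bodies from left to right. Within a body, an incoming horizontal arc comes first, an outgoing horizontal arc comes last, and the arcs to or from the next level appear from left to right. A horizontal arc is listed only once. Then insert the remaining anchors so that all anchors of level $\ell+1$ appear from left to right. This is possible because arcs do not cross.

Chain $X$ consists, from best to worst, of tiers $0,2,4,\dots$ and then $d-1$ \emph{padding} agents. Chain $Y$ consists of tiers $1,3,5,\dots$ and then $d-1$ padding agents. A coalition is \emph{pure} if it lies within one chain, and \emph{mixed} otherwise. The scheme of an agent lists its coalitions $G_v$, with $G_u$ before $G_v$ for an arc $(u,v)$, and then the family of its pure coalitions.

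For an arc $(u,v)$, coalition $G_v$ does not dominate $G_u$. Indeed, if the arc is horizontal, then $v$ has the worse anchor, and otherwise $|G_u\cap X|\ne|G_v\cap X|$. So the $G_v$ represent $D$. Call a coalition \emph{good for} its member $a$ if it dominates some $G_v$ containing $a$. Such a coalition is mixed and contains no padding agent.

\begin{lemma}\label{lem:closure}
A coalition that is good for all its members is one of the $G_v$.
\end{lemma}

\begin{proof}
Consider the vertices on levels of one parity, sorted by level and then from left to right. Their anchors lie in one chain and become strictly worse. Their bodies lie in the other chain, and each agent of a body is at least as good as each agent of a later body.

Let $T$ be good for all its members. Exactly one member $y$ of $T$ is alone in its chain. As $T$ dominates some $G_v\ni y$, agent $y$ is the anchor of $v$. For every other member $x$, the set $T$ dominates some $G_u\ni x$. Then the levels of $u$ and $v$ have the same parity, $x$ is in the body of $u$, and $y$ is at least as good as the anchor of $u$. So $u$ is $v$ or a later vertex. Hence $T\setminus\{y\}$ lies in the union of the bodies of $v$ and of the later vertices. The body of $v$ consists of the $d-1$ best agents of this union and is dominated by $T\setminus\{y\}$. Thus $T=G_v$.
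\end{proof}

\paragraph{Proof of the forward direction.}
Agents not needed for the kernel are matched within their own chain.

\begin{lemma}\label{lem:cf}
If $D$ has a kernel $K$, then there is a stable matching.
\end{lemma}

\begin{proof}
Put $G_v$ into $M$ for all $v\in K$. Cut the remaining agents of each chain, from the top, into pure coalitions. Fewer than $d$ agents are left over in each chain, and they are padding agents. If at least $d$ agents are left over in total, add the lexicographically first coalition among them.

Suppose that $T$ blocks. If $T$ is pure, then it avoids all $G_v\in M$. So its best member lies in a pure coalition that dominates $T$, a contradiction. If $T$ consists of leftover agents, then it meets the coalition added last, whose members prefer that coalition. So $T$ is mixed and has a member whose coalition has finite grade. Then $T$ is good for that member. Therefore $T$ contains no padding agent, and so it is good for all its members. By Lemma~\ref{lem:closure} it is some $G_v$, contradicting Observation~\ref{obs:kernel}.
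\end{proof}

\paragraph{Proof of the backward direction.}
The padding ensures that a pure coalition is always available.

\begin{lemma}\label{lem:cb}
If there is a stable matching $M$, then $D$ has a kernel.
\end{lemma}

\begin{proof}
Let $Z$ be the set of agents of one chain that are not in a coalition good for them. It contains the padding agents and all pure coalitions of $M$ in this chain. If $|Z|\ge d$, then the $d$ best agents of $Z$ form a coalition of $M$, since otherwise they block. Repeating this shows that all agents of $Z$ are in pure coalitions, except for fewer than $d$ worst ones, which are padding agents.

Hence every non-padding agent is in a pure coalition or in one that is good for it. A coalition of the second kind is mixed and has no padding agent. So it is good for all its members and is some $G_v$. Now apply Observation~\ref{obs:kernel}.
\end{proof}

Lemmas~\ref{lem:circuit}, \ref{lem:digraph}, \ref{lem:cf}, and~\ref{lem:cb} give the following.

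\begin{theorem}\label{thm:chains}
For every $d\ge3$, \DSR\ is \NP-complete on double chains, and thus on posets of width two.
\end{theorem}

\subsection{The dichotomy}

\begin{lemma}\label{lem:obstruction}
A hereditary class with unbounded $\beta$ contains all antichains or all double chains.
\end{lemma}

\begin{proof}
If some antichain is missing, then the width is bounded by some $w$. Two mutually incomparable sets of size $wt$ then contain two mutually incomparable chains of size $t$.
\end{proof}

\begin{theorem}\label{thm:SR}
Let $d\ge3$ and let $\mathcal P$ be a hereditary class of posets. If $\beta$ is bounded on $\mathcal P$, then \DSR\ restricted to $\mathcal P$ is solvable in polynomial time. Otherwise it is \NP-complete.
\end{theorem}

\begin{proof}
The first part is Theorem~\ref{thm:alg}. The second follows from Lemma~\ref{lem:obstruction} and Theorem~\ref{thm:chains}, since all preferences are derived from an antichain.
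\end{proof}

\begin{remark}
Theorem~\ref{thm:SR} applies to every poset parameter that does not increase when agents are removed. Either each value of the parameter bounds $\beta$, or the problem is \NP-complete for some constant value.

The parameter $\lambda$ of~\cite{BHKN} is defined through the preferences rather than the poset, but it has a simple \XP-algorithm. Guess the $\lambda$ deleted agents and their coalitions. The preferences among the remaining agents are derived from a chain, so some coalition of them is the first choice of all its members. This coalition is forced. Remove it, repeat, and test the resulting matching for stability.
\end{remark}

\subsection{A lower bound on the exponent}

We reduce from binary constraint satisfaction. An instance has variables with domain $\{1,\dots,N\}$ and $k$ constraints, each listing the allowed pairs of values for two variables. We may assume that every variable occurs in a constraint and that no list is empty. The problem contains \textsc{Multicolored Clique} and so is \Wone-hard for $k$. Under ETH it has no $f(k)N^{o(k/\log k)}$-time algorithm for any computable $f$~\cite{Mar10,KMPS23}.

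Our poset is one chain together with $O(k)$ \emph{free} agents, which are incomparable to all others. The chain is cut into consecutive coalitions, except where free agents take somebody out of it. Taking an agent shifts the later cuts, and such shifts encode the chosen values.

\paragraph{The reduction.}
The chain consists of a block $B_e$ for each constraint $e$, then blocks $B_i^+$ and $B_i^-$, in this order, for each variable $i$, and finally $d-1$ padding agents. Block $B_e$ has one \emph{cell} for each allowed pair, followed by two extra agents. Block $B_i^+$ has cells labeled $1,\dots,N$ and block $B_i^-$ has cells labeled $N,\dots,1$; each ends with three extra agents. A cell consists of $5d$ agents with \emph{offsets} $0,\dots,5d-1$. Some of them have names:
\begin{center}
\begin{tabular}{l|c|c|c|c}
Name & $x$ & $p_1,p_2,p_3,p_4$ & $y$ & $z$ (variable blocks only)\\ \hline
Offset & $0$ & $1,\ d+1,\ 2d+1,\ 3d+1$ & $4d+1$ & $4d+2$
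\end{tabular}
\end{center}
We add disjoint \emph{teams} of $d-2$ free agents. A \emph{team coalition} consists of a team and a pair of chain agents, as follows.
\begin{itemize}
\item Each block has a \emph{selector} team. Its pairs are $\{x,y\}$, one for each cell of the block.
\item Each variable $i$ has a \emph{linker} team. Its pairs consist of the agents $z$ of two equally labeled cells in $B_i^+$ and $B_i^-$.
\item For each constraint $e$, number the four blocks of its variables by $t=1,\dots,4$. Each $t$ has a \emph{checker} team. Suppose that a cell of $B_e$ gives value $c$ to the variable of block $t$. Then its agent $p_t$ is paired with the agent $p_1$ of every cell of block $t$ that precedes the cell labeled~$c$.
\end{itemize}

Call a coalition \emph{pure} if it lies in the chain, \emph{free} if all its members are free, and \emph{mixed} otherwise. The scheme of a chain agent $a$ has three families: its pure coalitions containing an agent better than $a$, its team coalitions, and all its pure coalitions.

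The scheme of a team member starts with the family of its team coalitions. For each checker $C$ we add two free agents $g,g'$ and append $C\cup\{g,g'\}$ to the schemes of the members of this coalition. We attach a cut-off gadget to each $g$ and to one member of each selector and each linker. Finally, we add $d-1$ free padding agents, placed last in the linear extension, and end the scheme of every free agent with the family of its free coalitions.

Team coalitions, the coalitions $C\cup\{g,g'\}$, and gadget coalitions are \emph{special}. A coalition is \emph{good for} its member $a$ if it dominates a special coalition containing $a$.

\begin{lemma}\label{lem:selector}
If a coalition consists of a selector and two chain agents and is good for both, then these are the agents $x$ and $y$ of one cell.
\end{lemma}

\begin{proof}
Both agents are named $x$ or $y$. The partner of an agent $y$ must be at least as good as the $x$ of its cell, so the better of the two is an $x$. Its partner is worse than it and at least as good as the $y$ of its cell.
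\end{proof}

\begin{lemma}\label{lem:ef}
If the constraints are satisfiable, then there is a stable matching.
\end{lemma}

\begin{proof}
A solution selects one cell in each block. Match the selectors and linkers with their pairs in these cells, and call the chain agents used \emph{taken}. Add all coalitions $C\cup\{g,g'\}$ and the coalition $H_2$ of each gadget. Match the remaining chain agents, the remaining free agents (along the linear extension), and the leftover agents as in Lemma~\ref{lem:cf}.

The pure coalitions of this matching are intervals of the chain. Call a chain agent \emph{active} if it is taken or is the best member of its pure coalition. In cells before the selected one, active agents have offset $0$ modulo $d$. In later cells they have offset $2$ modulo $d$ in constraint blocks and $3$ modulo $d$ in variable blocks. So an agent named $p_t$, $y$, or $z$ can be active only in a selected cell.

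A pure coalition does not block, because its best member is either taken, and then has a smaller grade, or lies in a coalition dominating it. No special free coalition blocks. Any other blocking free coalition would avoid the special coalitions of the matching, and its first member would have a lexicographically earlier one. Coalitions of leftover agents do not block, as in Lemma~\ref{lem:cf}.

Any other blocking coalition is mixed and good for some member. Hence it has no padding agent, it is good for all members, and its two chain agents are active. If its team is a selector or a linker, then it is already in the matching, by Lemma~\ref{lem:selector} and the description of the active agents. If its team is a checker, then its chain agents lie in selected cells that agree on the value. Such a coalition is not good for its member in the constraint block.
\end{proof}

\begin{lemma}\label{lem:eb}
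If there is a stable matching $M$, then the constraints are satisfiable.
\end{lemma}

\begin{proof}
Apply the argument of Lemma~\ref{lem:cb} to the chain, and to the free agents in the order of the linear extension. It shows that every non-padding agent is in a pure coalition, a free coalition, or a mixed coalition that is good for all its members. By the cut-off gadgets, $M$ contains all $C\cup\{g,g'\}$, and every selector and linker is matched with two chain agents. Call these agents \emph{taken}. The pure coalitions of $M$ arise by cutting the untaken agents into groups from the top. By Lemma~\ref{lem:selector}, each selector takes $x$ and $y$ from one cell, which we call \emph{selected}.

No pure coalition has members both above and below a taken agent, since replacing its worst member by that agent would give a blocking coalition. So the number of untaken agents above a taken agent is divisible by $d$.

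We show by induction that the number of untaken agents above each block is divisible by $d$, and that each variable block has exactly one taken $z$. If the first statement holds for a block, then its $j$-th taken agent has offset $j-1$ modulo $d$. At most four of its agents are taken, so at most one has offset $2$ modulo $d$, and so at most one is a $z$. The better agent taken by the linker of $i$ lies in $B_i^+$, since an agent $z$ of $B_i^-$ needs a partner above $B_i^-$. Hence the other lies in $B_i^-$. Every block thus has as many taken agents as extra agents, which completes the induction.

Let $v^\pm$ be the label of the selected cell of $B_i^\pm$, and let $u^\pm$ be the label of the cell of its taken $z$. This $z$ is the third taken agent of its block, so $v^+\le u^+$ and $u^-\le v^-$. The linker's coalition is good for its members, so $u^+\le u^-$. Hence $v^+\le v^-$.

Each $p_t$ in a selected cell is the best member of its pure coalition and so accepts its team coalitions. All checkers accept theirs as well. Suppose that the selected cell of $B_e$ gives value $c$ to $i$. By stability, in neither $B_i^+$ nor $B_i^-$ does the selected cell precede the cell labeled $c$. So $v^-\le c\le v^+$, and $c=v^+$. Thus the values $v^+$ satisfy every constraint.
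\end{proof}

\begin{theorem}\label{thm:eth}
For every $d\ge3$, \DSR\ is \Wone-hard for $\beta$. Under ETH it has no $f(\beta)n^{o(\beta/\log\beta)}$-time algorithm for any computable $f$.
\end{theorem}

\begin{proof}
The reduction takes polynomial time and is correct by Lemmas~\ref{lem:ef} and~\ref{lem:eb}. Of two mutually incomparable sets, one avoids the chain. Hence $\beta=O(k)$.
\end{proof}

\section{Stable roommates with two strict master lists}\label{sec:lists}

We now let each agent derive its preferences either from a strict order $L$ or from the reverse of $L$. The opposite orders let the members of a coalition bound it from above and from below.

\paragraph{The reduction.}
Take the digraph of Lemma~\ref{lem:digraph}, with vertices numbered $1,\dots,m$. It has maximum degree three. Replace every arc by a directed path of three arcs, which does not affect the existence of a kernel. Color the arcs with $X,Y,W$ so that arcs at a common vertex differ: first color the arcs at original vertices, and then the middle arcs. The arcs become agents, and we identify a color with its set of agents. For each vertex $v$, take the arcs at $v$ and add new agents so that there is one \emph{main} agent of each color. Together with $d-3$ further new agents of $W$ they form $G_v$.

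We assign weights so that each $G_v$ has total weight zero. Agents that are not main have weight $0$. The main agents of original vertex $i$ in $X,Y,W$ have weights $i,i,-2i$. The $k$-th middle arc has weight $10mk$. The remaining main agent of a subdivision vertex balances the sum. Different vertices have different triples of main weights. For a subdivision vertex, this holds because the largest weight identifies the middle arc, while the weight of absolute value at most $2m$ and its color identify the adjacent original vertex.

Call the agents of $X\cup Y\cup W$ \emph{real}. Add a set $Q$ of $d(|Y|+1)$ agents and a set $R$ of $d(|X\cup W\cup Q|+1)$ agents. The order $L$ is
\[Y\succ R\succ W\succ Q\succ X,\]
with each color sorted by nonincreasing weight. The agents of $X\cup W\cup Q$ follow $L$, and those of $Y\cup R$ follow its reverse. Every agent uses its own order for grades and lexicographic comparisons. The \emph{pool} of a real agent is $Q$ if the agent is in $Y$, and $R$ otherwise. Its scheme lists its coalitions $G_v$, tail before head, and then the family of its coalitions with $d-1$ agents of its pool. The agents of $Q\cup R$ have empty schemes. As before, a coalition is \emph{good for} its member $a$ if it dominates some $G_v\ni a$, now in the order of $a$.

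If $G_u$ dominates $G_v$ in $L$, then the bijection preserves colors and does not increase weights. Both totals are zero, so it preserves weights, and $u=v$. In particular, the $G_v$ represent the digraph.

\begin{lemma}\label{lem:lists}
Let $T$ have finite grade for all its real members. If $T$ is good for one of them, then $T$ is some $G_v$. Otherwise $T$ has no real member or consists of one real agent and $d-1$ agents of its pool.
\end{lemma}

\begin{proof}
If $T$ is not good for a member $a\in X\cup W$, then $T\setminus\{a\}\subseteq Y\cup R$. If it is not good for a member $a\in Y$, then $T\setminus\{a\}\subseteq Q\cup X$.

Suppose that $T$ dominates $G_v$ in $L$. Then $T$ contains some $y\in Y$ and at most one agent of $Q\cup X$. As $d\ge3$, the set $T$ must be good for $y$. So some $G_u$ dominates $T$ in $L$. Thus $u=v$ and $T=G_v$. The case of the reverse order is symmetric.

If $T$ is good for nobody and has two real members, then the two inclusions put one of them in $X$ and the other in $Y$. A third member would lie in both $Y\cup R$ and $Q\cup X$, which is impossible. For a single real member, the inclusions place all other members in its pool.
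\end{proof}

\begin{theorem}\label{thm:lists}
For every $d\ge3$, the $d$-dimensional roommates problem is \NP-complete even if every agent's preferences are derived from a given strict order or from its reverse.
\end{theorem}

\begin{proof}
Given a kernel $K$, put $G_v$ into $M$ for $v\in K$ and continue greedily. While an agent of $Y$ remains, the $L$-best one picks its favorite $d-1$ remaining agents of $Q$. Afterwards, while at least $d$ agents remain, the $L$-worst remaining agent picks its favorite $d-1$ other remaining agents of $R$. Both pools are large enough, and every real agent gets a coalition of finite grade.

Suppose that $T$ blocks. By Lemma~\ref{lem:lists} and Observation~\ref{obs:kernel}, it is good for nobody, so it avoids all $G_v\in M$. Let $C$ be the first greedy coalition meeting $T$, and let $a$ be the agent who picked it. All of $T$ was still available at that time. If $a\in T$ is real, then $a$ could have picked $T$. If $a\in T$ lies in $Q\cup R$, then $C$ is its favorite among all coalitions of remaining agents. If $a\notin T$, take $b\in C\cap T$. Then $a$ was the best remaining agent in the order of $b$, so $b$ prefers $C$ to $T$. Each case is a contradiction.

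Conversely, let $M$ be stable. At least $d-1$ agents of $R$ have no partner in $X\cup W\cup Q$. They prefer any coalition with an agent of $X\cup W$ to what they have. Likewise, at least $d-1$ agents of $Q$ have no partner in $Y$ and prefer any coalition with an agent of $Y$. By stability, every real agent therefore has a coalition of finite grade. Lemma~\ref{lem:lists} and Observation~\ref{obs:kernel} give a kernel.
\end{proof}

\section{Stable marriage with master posets}\label{sec:SM}

Lemma~\ref{lem:pending} fails for marriage, because pending agents on the same side cannot block together. We show that this changes the border of tractability. A stable matching now covers all agents, and we use the following fact repeatedly.

\begin{observation}\label{obs:sorted}
If two coalitions of a stable matching have comparable members on every side, then one dominates the other.
\end{observation}

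\begin{proof}
Otherwise, the better members from all sides form a blocking coalition.
\end{proof}

\subsection{Two tractable cases}

The case of bounded $\kappa$ is sketched in~\cite{BHKN}. We include a proof for completeness.

\begin{proposition}\label{prop:easy}
For fixed $d$, \DSM\ is solvable in polynomial time if all master posets have bounded $\delta$, or if all have bounded $\kappa$.
\end{proposition}

\begin{proof}
For bounded $\delta$, find a longest chain on each side and guess the coalitions of the at most $d\delta$ other agents. Observation~\ref{obs:sorted} determines the rest of the matching, which we test for stability.

For bounded $\kappa$, number each side along a linear extension, best agent first. An agent numbered between two incomparable agents is incomparable to one of them. So agents of one side whose numbers differ by more than $2\kappa$ are comparable. The \emph{spread} of a coalition is the largest difference between the numbers of its members. By Observation~\ref{obs:sorted}, a coalition of a stable matching dominates or is dominated by all but at most $d\kappa$ of the others. Hence its spread is at most $d\kappa$.

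Let $M$ be a matching that covers all agents and has spreads at most $d\kappa$. Suppose that $T$ blocks $M$ and has the least sum of numbers among all blocking coalitions. Put $g=(d+2)\kappa+1$. Suppose that two successive numbers $i<j$ occurring in $T$ differ by more than $2g$. Take $C\in M$ containing an agent numbered $i+g$. Replace the members of $T$ numbered at least $j$ by the members of $C$ on the same sides. The result strictly dominates both $T$ and $C$, so it blocks and has a smaller sum. This contradiction shows that $T$ has spread at most $2gd$.

Thus each agent has boundedly many possible coalitions, and both consistency and stability can be checked on windows of boundedly many consecutive numbers. Dynamic programming over these windows decides the problem.
\end{proof}

\subsection{Ties and one unranked agent}

We start with $d=3$. Each tie will store one bit. Neighboring bits interact directly. Distant bits interact through a single unranked agent $s$, who threatens to block with one agent from each of the other two sides.

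\paragraph{From circuits to bit strings.}
List the gates of a layered circuit layer by layer, from left to right. Give each gate two or four consecutive bits of a string $z_1,\dots,z_m$, and fix $z_0=z_{m+1}=1$. We impose conditions $z_r\in\Phi_r(z_{r-1})$, where $\Phi_{m+1}(u)=\{1\}$ and every other set not specified below is $\{0,1\}$. In the table, $r$ is the first index of the gate, which is odd.
\begin{center}
\begin{tabular}{l|c|l|l|l}
Gate & Bits & Inputs & Outputs & Conditions\\ \hline
\textsc{in} & 2 & & $z_{r+1}$ &\\
\textsc{id} & 2 & $z_r$ & $z_{r+1}$ & $\Phi_{r+1}(u)=\{u\}$\\
\textsc{not} & 2 & $z_r$ & $z_{r+1}$ & $\Phi_{r+1}(u)=\{1-u\}$\\
\textsc{copy} & 4 & $z_r$ & $z_{r+1},z_{r+3}$ & $\Phi_{r+j}(u)=\{u\}$ for $j=1,2,3$\\
\textsc{and} & 4 & $z_r,z_{r+2}$ & $z_{r+1}$ & $\Phi_{r+1}(0)=\{0\}$, $\Phi_{r+2}(1)=\{1\}$\\
\textsc{test} & 2 & $z_r$ & & $\Phi_r(u)=\{1\}$
\end{tabular}
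\end{center}
If $z_r$ is the output of an \textsc{and} gate, we call $r$ an \emph{\textsc{and} index} and also require $(z_{r-1},z_r,z_{r+1})\ne(1,0,1)$. Finally, the $j$-th output bit and the $j$-th input bit of the whole string form the $j$-th \emph{wire} and must be equal. A string satisfying all these conditions exists if and only if the circuit is satisfiable.

\paragraph{The reduction.}
The sides are $A$, $B$, and $C$. For $1\le r\le m$, \emph{tie} $r$ consists of two incomparable agents $t_r^0,t_r^1$. Tie $0$ contains only $t_0^0$, and tie $m+1$ contains only $t_{m+1}^1$. From best to worst, side $A$ lists the odd ties in increasing order and then two incomparable agents $a^0,a^1$. Side $C$ lists the even ties and then two incomparable agents $c^0,c^1$. Side $B$ is a chain $b_1\succ\dots\succ b_{m+2}$ together with an agent $s$ incomparable to all of it. We call $a^0,a^1,c^0,c^1,b_{m+2}$ the \emph{bottom} agents. Define
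\[R_r(u,v)=\{t_{r-1}^{1-u},b_r,t_r^v\}\quad(1\le r\le m+1),\qquad Z_r=\{t_r^1,b_r,t_{r+1}^1\}\quad(r\text{ an \textsc{and} index}),\]
omitting coalitions with undefined agents. A string is encoded by the \emph{rows} $R_r(z_{r-1},z_r)$. Thus $t_r^{z_r}$ lies in row $r$, and $t_r^{1-z_r}$, the \emph{loser} of tie $r$, lies in row $r+1$. A wire between $z_r$ and $z_{r'}$ has the two \emph{wire coalitions} $\{t_r^v,s,t_{r'}^{1-v}\}$ for $v\in\{0,1\}$. The schemes are as follows.
\begin{itemize}
\item For $r\le m+1$, agent $b_r$ lists the coalitions $R_r(u,v)$ one by one. Those with $u=0$ come first, and for each $u$ the one with $v=\max\Phi_r(u)$ comes first. For an \textsc{and} index, $Z_r$ is inserted directly before the last entry, which is $R_r(1,0)$.
\item Agent $t_r^v$ lists the family $\{R_r(0,v),R_r(1,v)\}$, and then its wire coalition if it has one. Next come the coalitions $R_{r+1}(1-v,v')$ one by one, starting with $v'=\min\Phi_{r+1}(1-v)$. Last comes the family of all its coalitions without $s$.
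\end{itemize}
Write $[ij]=\{a^i,b_{m+1},c^j\}$ and $[ij]'=\{a^i,b_{m+2},c^j\}$. The scheme of $b_{m+1}$ continues with $[00],[11],[10],[01]$. Agents $s$ and $a^0$ have empty schemes, and the remaining ones are
\[a^1\colon [11],[10]',[11]',\qquad c^0\colon [10]',\qquad c^1\colon [11],\qquad b_{m+2}\colon [10]'.\]

No coalition $R_r(u,v)$ dominates an entry that precedes it in a scheme. Moreover, once rows $1,\dots,r-1$ are fixed, they contain every agent that is strictly better than a member of some $R_r(u,v)$. Hence:
\begin{quote}
$(*)$ A coalition disjoint from rows $1,\dots,r-1$ dominates no $R_{r-1}(u,v)$, and it dominates $R_r(u,v)$ only if it equals $R_r(u,v)$.
\end{quote}

\paragraph{Proof of the forward direction.}
We match $s$ at the bottom and check that it finds no partners above.

\begin{lemma}\label{lem:mf}
If some string satisfies all conditions, then there is a stable matching.
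\end{lemma}

\begin{proof}
Take the rows of the string together with $[10]'$ and $\{a^0,s,c^1\}$. Suppose that $T$ blocks. If $T$ meets no row, then it contains $b_{m+2}$, or it contains $s$ and one of $a^1,c^0$. In both cases a member prefers $[10]'$. So $T$ meets a row. Members of rows accept no coalition with a bottom agent, so $T$ has no bottom agent.

Suppose that $s\in T$. Then the other two members are losers, and $T$ dominates the wire coalition of each. Let the member in $A$ belong to wire $j$ and the member in $C$ to wire $j'$. The wires occur in the same order on both sides, so the two dominations give $j'\le j$ and $j\le j'$. The agents of a tie are incomparable, so $T$ is itself a wire coalition. Since it contains two losers, the two bits of the wire differ, a contradiction.

Suppose that $s\notin T$. Let $r$ be the first row meeting $T$, and put $u=z_{r-1}$. Some member of row $r$ accepts $T$, so by $(*)$ there are two possibilities. The first is $T=R_r(u,1-z_r)$. Then both $b_r$ and the loser of tie $r-1$ prefer $T$. So $\max\Phi_r(u)=\min\Phi_r(u)=1-z_r$, a contradiction.

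The second is that $r$ is an \textsc{and} index, $(z_{r-1},z_r)=(1,0)$, agent $b_r$ is the only member of $T$ in row $r$, and $T$ dominates $Z_r$. All agents better than $t_r^1$ or $t_{r+1}^1$ lie in rows up to $r$, so $T=Z_r$. The \textsc{and} condition gives $z_{r+1}=0$. So $t_r^1$ lies in $R_{r+1}(0,0)$, the first entry for row $r+1$ in its scheme. Coalition $Z_r$ dominates neither this entry nor an earlier one. Hence $t_r^1$ rejects $T$.
\end{proof}

\paragraph{Proof of the backward direction.}
The bottom agents cannot be matched stably without $s$. This keeps $s$ available for all wires at once.

\begin{lemma}\label{lem:mb}
If there is a stable matching $M$, then some string satisfies all conditions.
\end{lemma}

\begin{proof}
We first show that both partners of $s$ are bottom agents. If exactly one is, then the other partner $t$ has a coalition of infinite grade. Take the coalition of a bottom agent on the side of $t$, and replace that agent by $t$. The result avoids $s$ and blocks.

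If neither partner is a bottom agent, then Observation~\ref{obs:sorted} shows that $a^0,a^1$ are matched with $c^0,c^1$, and then that these two coalitions contain $b_{m+1}$ and $b_{m+2}$. All four possibilities are blocked:
\begin{center}
\begin{tabular}{l|c|c|c|c}
Coalitions in $M$ & $[00],[11]'$ & $[01],[10]'$ & $[10],[01]'$ & $[11],[00]'$\\ \hline
Blocking coalition & $[10]'$ & $[10]$ & $[11]$ & $[00]$
\end{tabular}
\end{center}
So $s$ has two bottom partners, and it prefers every wire coalition to its own.

Next we show by induction that $M$ contains the rows of a string. Suppose that it contains rows $1,\dots,r-1$, and let $u=z_{r-1}$. If $M$ contains no $R_r(u,v)$, then by $(*)$ the coalition $R_r(u,\max\Phi_r(u))$ gives each of its members a smaller grade and blocks. So $M$ contains a row $r$, which defines $z_r$.

If $z_r\notin\Phi_r(z_{r-1})$, then $R_r(z_{r-1},1-z_r)$ blocks. If $(z_{r-1},z_r,z_{r+1})=(1,0,1)$ at an \textsc{and} index, then $Z_r$ blocks, since $b_r$ prefers it and it strictly dominates row $r+1$. If the bits of a wire differ, then their two losers block with $s$. Hence all conditions hold.
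\end{proof}

\begin{theorem}\label{thm:ties}
For every $d\ge3$, \DSM\ is \NP-complete even if two sides are rankings with ties of size at most two, one side is a chain with one additional incomparable agent, and all other sides are chains.
\end{theorem}

\begin{proof}
For $d=3$, use Lemmas~\ref{lem:circuit}, \ref{lem:mf}, and~\ref{lem:mb}. For $d>3$, put $b_{m+3}=s$ and add $d-3$ chains of the form $e_1\succ\dots\succ e_{m+3}$. An old agent compares coalitions first by their triples of old agents and then lexicographically. A new agent compares them first by the index of their member in $B$ (smaller is better), then by that member's preferences over the old triples, and then lexicographically. All these preferences are derived from the posets.

In a stable matching, each $e_r$ is matched with $b_r$. Otherwise, take the least $r$ for which this fails; inserting $e_r$ into the coalition of $b_r$ gives a blocking coalition. An old blocking triple containing $b_r$ would thus extend, by the agents $e_r$, to a blocking coalition. So the old triples form a stable matching.

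Conversely, extend an old stable matching by placing each $e_r$ with $b_r$, and suppose that $T$ blocks. The old triple of $T$ is accepted by its three members, so it belongs to the old matching. Let $b_r$ be its member in $B$. Every new member $e_j$ accepts $T$, so $j\ge r$. Then the coalition of $b_r$ dominates $T$, a contradiction.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:SM}
Let $d\ge3$ and let $\mathcal P$ be a hereditary class of posets. If $\kappa$ is bounded on $\mathcal P$ or $\delta$ is bounded on $\mathcal P$, then \DSM\ with all master posets in $\mathcal P$ is solvable in polynomial time. Otherwise it is \NP-complete.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:easy}, we may assume that both parameters are unbounded. Each poset in Theorem~\ref{thm:ties} has width at most two, so removing comparabilities turns it into a double chain or an antichain, as we wish. If $\beta$ is unbounded on $\mathcal P$, then Lemma~\ref{lem:obstruction} therefore gives hardness.

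Now let $\beta$, and hence the width, be bounded. An agent incomparable to many agents is then incomparable to a long chain. So $\mathcal P$ contains every chain, with or without an additional incomparable agent.

Since $\delta$ is the vertex cover number of the incomparability graph, these graphs have arbitrarily large matchings. By a standard consequence of Ramsey's theorem (see~\cite[Section~5]{CM14}), they contain arbitrarily large cliques, induced bicliques, or induced matchings. Bounded $\beta$ excludes the first two. A poset whose incomparability graph is a perfect matching is a ranking of tied pairs. So $\mathcal P$ contains every ranking with ties of size at most two, and Theorem~\ref{thm:ties} applies.
\end{proof}

\subsection{Unbounded dimension}

The two models also differ when $d$ is part of the input. Roommates is then fixed-parameter tractable for $\kappa$~\cite{BHKN}, but this is unlikely to hold for marriage.

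\begin{proposition}\label{prop:kappa}
With $d$ part of the input, the marriage problem is \Wone-hard for the number of agents per side, and hence for $\kappa$.
\end{proposition}

\begin{proof}
We reduce from \textsc{Multicolored Clique} with $k\ge2$ classes, each with vertices numbered $1,\dots,N$. All posets are antichains. For each class $i$ we create agents $s_i,t_i,g_i$. The $2k$ agents $s_i,t_i$ lie on $2k$ different sides. There are also $\ell=\lceil2\log_kN\rceil$ \emph{digit sides} and four further sides, one of which holds all $g_i$. The other three hold the shared agents of a cut-off gadget for each $g_i$. Every class and every pair of classes owns $k$ agents on each digit side and one filler agent on each other side. A choice of one owned agent per digit side can encode a vertex or a pair of vertices.

For each vertex $v$ of class $i$, a \emph{selection coalition} consists of $s_i,t_i,g_i$ and agents owned by $i$ that encode $v$. For each nonadjacent pair $u,v$ from different classes $i,j$, a \emph{conflict coalition} consists of $s_i,t_i,s_j,t_j$ and agents owned by $\{i,j\}$ that encode $(u,v)$. Every agent ranks its selection and conflict coalitions first, then its gadget coalitions, and then the rest lexicographically. Agent $s_i$ sorts the first group by increasing vertex of class $i$, and $t_i$ by decreasing vertex. For each vertex, both put the selection coalition last. We pad all sides to the same size $O(k^3)$.

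The gadgets force a stable matching to contain a selection coalition for every class. If it selects $v$ in class $i$, then the coalitions that both $s_i$ and $t_i$ prefer are exactly the conflict coalitions involving $v$. The owned agents of a conflict coalition accept it. So the selected vertices form a clique.

Conversely, given a clique, take its selection coalitions and every gadget's $H_2$. Then repeatedly add the lexicographically first coalition of remaining agents. By the above, no selection, conflict, or gadget coalition blocks. Any other coalition is rejected by a member of the first chosen coalition that it meets.

The instance has $O(k^3)^{\ell+2k+4}\le f(k)N^{O(1)}$ coalitions for a computable $f$, so this is a parameterized reduction.
\end{proof}

\section{Conclusion}\label{sec:con}

For every fixed group size $d\ge3$, we determined the hereditary classes of master posets on which stable roommates and stable marriage are tractable, assuming $\mathsf P\ne\NP$. For roommates, the only obstacle is a pair of large groups of agents that cannot be compared with each other. For marriage, many small ties and one unranked agent already suffice for hardness.

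Several questions remain. For $d\ge4$, the best exponent for roommates lies, under ETH, between roughly $\beta/\log\beta$ and $\beta^{d-1}$. We also do not know which parameters between $\kappa$ and $\beta$ give fixed-parameter tractability, or whether bounded $\beta$ gives polynomial time when $d$ is part of the input. Finally, Theorem~\ref{thm:SM} draws all sides from one class, and it would be interesting to allow a different class on each side.

\end{document}
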